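\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\de{\delta}
\newcommand\ga{\gamma}
\newcommand\si{\sigma}
\newcommand\eps{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\lap{\lessapprox}
\newcommand\bR{{\mathbb R}}
\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\cB{{\mathcal B}}
\newcommand\cG{{\mathcal G}}
\newcommand\cS{{\mathcal S}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\dist{\operatorname{dist}}
\newcommand\spec{\operatorname{spec}}
\newcommand\av{\operatorname{av}}

\title[Inverse spectral problem in all dimensions]{Inverse spectral problem
for multidimensional Schr\"odinger operators: potentials with prescribed
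spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35R30, Secondary 35J10, 35P20, 47A10}
\keywords{Inverse spectral problems, Schr\"odinger operators, Weyl's law}

\begin{document}

\begin{abstract}
In every dimension $n\ge2$, each countable set that is bounded below and has
gaps $O(\la^{-\beta})$ with $\beta>n/2-1$ is shown to be the complete simple
point spectrum of a Schr\"odinger operator on $\bR^n$ with a smooth real
potential. The exponent $n/2-1$ is sharp. In particular, $(k^a)_{k\ge1}$,
$a>0$, is the sequence of eigenvalues of such an operator if and only if
$a<2/n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following question: which sequences are the
eigenvalues of an operator $-\Delta+V$ in dimension $n\ge2$?

On an interval the answer is supplied by the theory of \textsc{Gelfand and
Levitan}~\cite{GL}. \textsc{P\"oschel and Trubowitz}~\cite{PT} for square
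integrable potentials, and \textsc{Hryniv and Mykytyuk}~\cite{HM} for
potentials in $W_2^{-1}(0,1)$, proved that an increasing sequence is a
Dirichlet spectrum as soon as it has the right asymptotics. These results
depend on the freedom to choose the norming constants. For $n\ge2$ the
corresponding boundary data are overdetermined, and this freedom is lost.

The known multidimensional results prescribe a part of the spectrum.
\textsc{Colin de Verdi\`ere}~\cite{CdV} prescribed finitely many eigenvalues.
\textsc{Hempel, Seco, and Simon}~\cite{HSS} prescribed the essential spectrum
of a Neumann Laplacian, and \textsc{Hempel, Kriecherbauer, and
Plankensteiner}~\cite{HKP} added a bounded part of the discrete spectrum; see
\textsc{Behrndt and Khrabustovskyi}~\cite{BK} for $\de$-interactions and
further references. Separation of variables, as in~\cite{TE}, produces only
sums of one-dimensional spectra. We know of no published result that
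prescribes the whole discrete spectrum of a Schr\"odinger operator for a
general class of sequences when $n\ge2$.

There is one evident obstruction. Let $V$ be locally bounded and let the
spectrum be discrete and bounded below. Weyl's law in a ball of radius $R$ and
the min-max principle give $\limsup k^{-2/n}\la_k\le C_nR^{-2}$ for every $R$,
so that
\begin{equation}\label{eq:weyl}
 \la_k=o(k^{2/n}).
\end{equation}
Our main result says that on the scale of powers nothing else is in the way.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $\beta>n/2-1$. Suppose that $\La\subset\bR$ is countable and
bounded below and that $\dist(\la,\La)=O(\la^{-\beta})$ as $\la\to+\infty$.
Then there is a real $V\in C^\infty(\bR^n)$ such that $-\Delta+V$ is
essentially selfadjoint on $C_c^\infty(\bR^n)$ and its closure has an
orthonormal basis of eigenfunctions $(\vp_\tau)_{\tau\in\La}$ with
$(-\Delta+V)\vp_\tau=\tau\vp_\tau$.

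Moreover, given a ball and a real $V_*\in C^\infty(\bR^n)$, one can choose $V$
so that $V-V_*$ is constant on that ball.
\end{theorem}

\begin{corollary}
Let $n\ge2$ and $\beta>n/2-1$, and consider smooth real potentials on $\bR^n$.
\begin{itemize}
\item[(i)] Every strictly increasing unbounded sequence with
$\la_{k+1}-\la_k=O(\la_k^{-\beta})$ is the entire, simple spectrum of a
Schr\"odinger operator. This fails for $\beta=n/2-1$.
\item[(ii)] For $a>0$, the sequence $(k^a)_{k\ge1}$ is such a spectrum if and
only if $a<2/n$.
\item[(iii)] Every closed set that is bounded below and whose distance from
$\la$ is $O(\la^{-\beta})$ is the spectrum of a Schr\"odinger operator.
\end{itemize}
\end{corollary}

Here the negative statements follow from~\eqref{eq:weyl}, and for (iii) one
takes a countable dense subset. We do not treat multiple eigenvalues, nor gaps
that are $o(\la^{1-n/2})$ without a power saving.

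A small well can create one eigenvalue at any place, as in~\cite{HSS,HKP}.
The difficulty is to move the infinitely many eigenvalues that every open set
already carries. We couple the equation to auxiliary oscillators, in the
manner of the zero-range models of \textsc{Pavlov}~\cite{Pa}. Ordinary point
interactions do not exist for $n\ge4$, so the coupling is made at
\emph{ports}, near which a singular weight makes the equation
one-dimensional. Defining point interactions by weights goes back
to~\cite{AHS}. The ports are strong scatterers. We place them at random, which
prevents them from trapping waves; randomness was used to a similar end by
\textsc{Bourgain}~\cite{Bo}. The oscillators then separate the eigenvalues and
move them into $\La$. Finally, the ports are replaced one at a time by smooth
wells.

The plan is as follows. Operators with ports are introduced in
Section~\ref{sec:ports}. Section~\ref{sec:obs} shows that all high energy
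states are felt by the oscillators. The eigenvalues are separated in
Section~\ref{sec:sep} and brought under exact control in
Section~\ref{sec:ctrl}, and the theorem is proved in Section~\ref{sec:inv}.
Three known estimates are recalled in the appendix.

Throughout, $K=\sqrt\la$, and $X\lap Y$ means $X\le C(\log\la)^CY$. The norm of
$L^2(B)$ is $\|\cdot\|_B$. Vectors are real unless a complex parameter is
present.

\section{Operators with ports}\label{sec:ports}

In this section we describe the auxiliary operators and show that a port can
be approximated by a smooth well.

Put $\alpha=(\beta+1-n/2)/3$ and $b_0=n/2-1+2\alpha$, and fix integers
$m_0\ge(b_0+3)/\alpha$ and $p\ge\beta+3$. Choose an integer $P$ so large that
$\eps=1/P$ and $\si=120n^2\eps$ satisfy $\si<1/20$ and $5\si m_0<\alpha$. Thus
$b_0+5\si m_0<\beta$. Let $V_0=|x|^{2P}$ and $H_0=-\Delta+V_0$. At energy $\la$
the classically allowed region has radius $R=K^\eps$. With $\kappa$ as in (A3)
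of the appendix, put $C_1=2(5/\kappa)^{2P}$.

Take a maximal disjoint family of balls $B(y,|y|^{-P-1})$ with $|y|\ge R_0$,
where $R_0$ is large. We call them \emph{cells}. The tripled cells cover
$\{|x|\ge R_0\}$ with bounded overlap. Each cell is occupied, independently,
with probability $|y|^{3n-P}$, and an occupied cell receives a point $x_j$
chosen uniformly in the concentric ball of half the radius. Put
\[
 K_j=|x_j|^P,\qquad \rho_j=K_j^{-1-120n\eps}.
\]
Where $K_j\asymp K$, the mean density of these points is comparable to
$N=K^{n-1+4n\eps}$. Almost surely
\begin{equation}\label{eq:count}
 \#\{j:K_j\le K\}=O(K^{n-1+5n\eps}).
\end{equation}
We fix a configuration satisfying \eqref{eq:count} and Lemma~\ref{lem:rand}
below.

Let $w_*\ge1$ be radial and smooth off the origin, equal to $1$ for $|x|\ge1$
and to $|x|^{-(n-1)/2}$ for $|x|\le1/2$. A \emph{port} of radius $\rho$ at
$x_j$ is the weight $w=w_*((x-x_j)/\rho)$. If $v$ has finite energy
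$\int w^2|\nabla v|^2$, then its spherical means $\bar v(r)$ about $x_j$ have a
limit $v(x_j)$ as $r\to0$. The Cauchy--Schwarz and Hardy inequalities give, for
balls $B_r$ centred at $x_j$,
\begin{gather}
 v(x_j)^2\le Cr^{-n}\|wv\|_{B_r}^2
   +C\rho^{2-n}\log(2r/\rho)\|w\nabla v\|_{B_r}^2\quad(r\ge\rho),
   \label{eq:trace}\\
 \|w(v-\bar v(r))\|_{B_r}\le Cr\|w\nabla v\|_{B_r}\quad(r>0).\label{eq:poin}
\end{gather}
Functions that are constant near $x_j$ are dense in the energy space: one
truncates the radial part and cuts off the rest.

An \emph{operator with ports} has ports of radius $\rho_j$ at all but finitely
many $x_j$. It may have finitely many \emph{extra} ports, at rational points,
in disjoint balls that avoid the cells shrunk by the factor $3/4$. The weight
$w$ is as above in the ball of each port. Elsewhere it is smooth and positive,
and equal to $1$ outside a compact set. Each port carries a \emph{block}: a
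real symmetric matrix $A_j$, a vector $g_j\ne0$, and a number $c_j>0$. The
operator $H$ acts on pairs $\psi=(\vp,z)\in L^2(\bR^n)\oplus\ell^2$, where
$\vp=wv$ and $z=(z_j)$, and is defined by the form
\[
 h[\psi]=\int w^2(|\nabla v|^2+V_1v^2)
  +\sum_j\bigl(c_jv(x_j)^2-2v(x_j)(g_j,z_j)+(A_jz_j,z_j)\bigr).
\]
Here $V_1-V_0\in C_c^\infty$. The equation $(H-\la)\psi=(f,y)$ means that
$(-\Delta+V_1+\Delta w/w-\la)\vp=f$ off the ports, that the equation for $v$
has a point source of strength $q_j=(g_j,z_j)-c_jv(x_j)$ at $x_j$, and that
\begin{equation}\label{eq:block}
 (A_j-\la)z_j=v(x_j)g_j+y_j.
\end{equation}
We always assume that, for all but finitely many $j$,
\begin{equation}\label{eq:tame}
 c_j=\rho_j^nK_j^2,\qquad |g_j|^2\le C\rho_j^nK_j^4,\qquad
 C^{-1}K_j^2\le A_j\le CK_j^2.
\end{equation}
By \eqref{eq:trace}, as $j\to\infty$,
\begin{equation}\label{eq:small}
 \rho_j^nK_j^2v(x_j)^2\le o(1)\int_{\text{cell}}w^2(|\nabla v|^2+K_j^2v^2).
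\end{equation}
Hence the form is closed, $H$ has compact resolvent, and
\begin{equation}\label{eq:low}
 h[\psi]\ge\tfrac12\Bigl(\|w\nabla v\|^2+\int V_0\vp^2+(Az,z)\Bigr)
 -C\|\psi\|^2,\qquad A=\bigoplus A_j.
\end{equation}

The coordinate vectors of a block are its \emph{sites}, and the diagonal
entries are their \emph{frequencies}. A \emph{standard} block has
$c_j=\rho_j^nK_j^2$ and consists of disjoint paths of $p+1$ sites, one for each
integer $l\in[K_j/10,C_1K_j]$. Consecutive sites are joined by the entry $K_j$.
All frequencies of the path equal $lK_j$, except that of the last,
\emph{terminal} site, which is $(l+\omega_{jl})K_j$ with $\omega_{jl}\in[0,1]$.
The vector $g_j$ has the entry $\rho_j^{n/2}K_j^{3/2}$ at the first site of
each path, and zeros elsewhere. A \emph{base operator} is one in which all but
finitely many blocks are standard.

A vector of a block is \emph{deep} if it is orthogonal to $A_j^ig_j$ for
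$0\le i<p$. Terminal sites are deep. A deep vector $e$ lies in the domain of
$H^p$, and $H^pe=A^pe$. By \eqref{eq:tame}, if $e$ is a combination of deep
sites of frequency at most $E$, where $E\ge1$, then
\begin{equation}\label{eq:deep}
 \|H^pe\|\le CE^p\|e\|.
\end{equation}

We shall use two singular families of operators, indexed by $\nu\to\infty$.

\emph{Opening a port.} At a new point $y$ we put an extra port of radius
$\rho\to0$. Its block is a Jacobi matrix $J$ of order $2p+1$, with
$g=\rho^ne_1$ and $c=\rho^n$. The limit is the orthogonal sum of the old
operator and $J$. We count such sums as operators with ports, the deep vectors
of $J$ being spanned by its last $p+1$ sites.

\emph{Closing a port.} Let the port be at the origin and let $g$ be cyclic for
its block. In a Jacobi basis that starts with $g/|g|$ and has negative
off-diagonal entries, write $z_i=\varkappa\zeta_i$ with $\varkappa=c/|g|$, and
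put $\zeta_0=v(0)$. The contribution of the block to the form becomes
\[
 \sum_{i=1}^ka_i(\zeta_i-\zeta_{i-1})^2+\varkappa^2\sum_{i=1}^kb_i\zeta_i^2,
 \qquad a_i>0.
\]
We delete the block and replace $w^2$ and $V_1$ by
\[
 w_\nu^2=\sum_{i=0}^k\mu_i,\qquad
 V_1+\sum_{i=1}^k(b_i-V_1(0))\mu_i/w_\nu^2,
\]
where $\mu_0=w^2\phi_0(x/r_0)$ and
$\mu_i=\varkappa^2r_i^{-n}\phi_i(x/r_i)\chi(x)$. All these profiles are radial.
The cutoff $\chi$ is supported in $B_\rho$ and equals $1$ on $B_{\rho/2}$. The
$\phi_i$ are smooth and positive off the origin. The function $\phi_0$ equals
$|x|^{n+1}$ near $0$ and $1$ for $|x|\ge1$. For $i\ge1$, $\phi_i$ has integral
one and is a multiple of $|x|^{-n-2}$ near infinity; near $0$ it is a multiple
of $|x|^2$ if $i<k$, and a positive constant if $i=k$. Given $r_0$, we choose
$r_1>\dots>r_k$ successively, by continuity, so that
\begin{equation}\label{eq:res}
 \int_{r_i}^{r_{i-1}}
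 \frac{dr}{|S^{n-1}|\,r^{n-1}(\mu_{i-1}+\mu_i)}=\frac1{a_i},
\end{equation}
and we let $r_0\to0$. The integral is at most $Cr_{i-1}(r_{i-1}/r_i)^n$, so
$r_i/r_{i-1}\to0$. Consequently $w_\nu^2=(1+o(1))(\mu_{i-1}+\mu_i)$ for
$r_i\le|x|\le r_{i-1}$. The weight $w_\nu$ is smooth and positive in the ball
of the port, and $|\Delta w_\nu/w_\nu|\le C|x|^{-2}$ uniformly in $\nu$.

For $i\ge1$ the function $r^n\mu_i$ decays like a power on both sides of
$r_i$. Hardy's inequality in the variable $\log r$ and Poincar\'e's inequality
on spheres therefore give, for $s\le\rho/2$,
\begin{equation}\label{eq:hardy}
 \int_{B_s}\mu_i|v-\bar v(\min(r_i,s))|^2\le Cs^2\int_{B_s}\mu_i|\nabla v|^2.
\end{equation}
The same holds for $\mu_0$, with $\bar v(s)$ on the left.

We write $H_\nu\to H$ if \eqref{eq:tame} holds uniformly, every block
converges, and the remaining data are either fixed or vary as in one of these
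two families. The \emph{mass distribution} of $\psi$ is the measure
$\vp^2dx+\sum|z_j|^2\de_{x_j}$.

\begin{lemma}\label{lem:conv}
If $H_\nu\to H$, then the eigenvalues converge, with multiplicity. A sequence
of normalized eigenvectors with bounded eigenvalues has a subsequence that
converges to a normalized eigenvector of $H$ in the following sense: the
components in every retained block converge, $\vp_\nu\to\vp$ in $L^2$ outside
any neighbourhood of the varying port, and the mass distributions converge
weakly. Scalar products are preserved in the limit.
\end{lemma}

\begin{proof}
By the min-max principle and the weak form of the equation, it is enough to
check three things: sequences of bounded norm and energy are compact in this
sense, the energy is lower semicontinuous, and the vectors of a core are
limits of sequences with converging energy. Since \eqref{eq:low} is uniform,
only the varying port needs attention.

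When a port is opened, \eqref{eq:trace} shows that the coupling terms vanish in
the limit. By \eqref{eq:poin} no mass concentrates there. Smooth functions
serve as their own approximants.

When a port is closed, put $\zeta_i=\lim\bar v_\nu(r_i)$ along a subsequence.
These limits are finite by \eqref{eq:res}. Also $\zeta_0=v(0)$, because
$|\bar v_\nu(r)-\bar v_\nu(r_0)|^2\le Cr$ for $r\ge r_0$. By \eqref{eq:hardy},
$\int\mu_iv_\nu^2\to\varkappa^2\zeta_i^2$ for $i\ge1$, and $\mu_0v_\nu^2$ does
not concentrate. By \eqref{eq:res} and the Cauchy--Schwarz inequality, the
energy in the $i$th shell is at least $a_i(\zeta_i-\zeta_{i-1})^2+o(1)$.
Equality is attained by radial energy minimizers in the shells. These provide
the approximants when $v$ is constant near the origin.
\end{proof}

\section{Observation of high energy states}\label{sec:obs}

The goal of this section is the following estimate. Call a path of a standard
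block \emph{resonant} at $\la$ if $|lK_j-\la|\le10K_j$.

\begin{proposition}\label{pro:obs}
Let $H$ be a base operator and $\la$ a large integer. If $\|\psi\|=1$ and
$\|(H-\la)\psi\|\le2$, then the squares of the components of $\psi$ at the
terminal sites of resonant paths add up to at least $\la^{-\si}$. The threshold
for $\la$ does not depend on the $\omega_{jl}$, and it is uniform along the
opening and closing families.
\end{proposition}

Put $r=K^{-1-2\eps}$ and $\vartheta=K^{-48n\eps}$. A port is \emph{strong} if
it is extra or if $K_j\le K^{1-8n\eps}$. We then let $B_j$ be the ball of
radius $\max(\rho_j,4/K)$ about $x_j$ and put
$W_j=(|x-x_j|+1/K)^{-2}1_{B_j}$. A port that is being opened or closed counts
as strong, and for it, as for every extra port, we take $B_j$ to be a fixed
ball. The other ports with $K_j^2\le400\la$ are \emph{weak}. For them we put
$B_j=B(x_j,r)$ and $W_j=r^{-2}1_{B_j}$, and we note that
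$\rho_j\le\vartheta r$. The balls $B_j$ are disjoint. A weak port is
\emph{middle} if $K_j^2\ge\la/(10C_1)$.

Let $W_{\rm s}$, $W_{\rm w}$, and $W$ be the sums of the $W_j$ over the strong
ports, the weak ports, and both. Let $G$ be the parametrix of (A3) on
$\Omega=B(0,\kappa R)$. Finally, put
\begin{gather*}
 \cS=\{|x|\ge\kappa R/4,\ V_0\le8\la\},\qquad
 \Pi=1_{[\la-K,\la+K]}(H_0),\\
 |||u|||^2=((|H_0-\la|+K)u,u),
\end{gather*}
and let $\av_j$ denote the average over $B_j$. Every port whose tripled cell
meets $\cS$ has a resonant path.

\begin{lemma}\label{lem:rand}
Almost surely the following holds, for every finite set of extra ports and all
large integers $\la$.
\begin{itemize}
\item[(a)] $\|W_{\rm s}^{1/2}G\|+\|GW_{\rm s}^{1/2}\|\lap(R/K)^{1/2}$, and the
sum of $W_i^{1/2}GW_j^{1/2}$ over strong $i\ne j$ has norm $o(1)$.
\item[(b)] $\|W^{1/2}G\|+\|GW^{1/2}\|\le K^{-1/2+4n\eps}$ and
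$\|W^{1/2}GW^{1/2}\|\le K^{8n\eps}$.
\item[(c)] $\sum_{\rm middle}r^{-n}\|u\|_{B_j}^2\lap NK^{-1}|||u|||^2$.
\item[(d)] If $u=\Pi u$, then
$\sum(\av_ju)^2\ge cN(\|u\|_\cS^2-K^{-\eps}\|u\|^2)$, where the sum is over the
ports whose tripled cells meet $\cS$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply (A1) with $t=\log^2K$ and then the Borel--Cantelli lemma. The
dimension in (A1) is a power of $K$. Indeed, $G$ is within any prescribed power
of $K^{-1}$ of an operator of such rank, and in (c) the spectral subspace
$H_0>\la^2$ is trivial to estimate.

(a) Decompose $W_j$ dyadically. By (A3), $\|W_j^{1/2}G\|^2\le CR/K$ and
\begin{equation}\label{eq:tail}
 \|1_{\{|x-x_i|\ge L/K\}}W_i^{1/2}GW_j^{1/2}\|\le CL^{-1/2}\qquad(L\ge1),
\end{equation}
and the transposed bounds hold as well. Distinct strong ports are at distance
at least $K^{-1+\eps}$. Use \eqref{eq:tail} with $L=K^{\eps/4n}$, and the
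pointwise bound for $G$ on the remaining part. This gives
$\|W_i^{1/2}GW_j^{1/2}\|\le K^{-c}$ for $i\ne j$, with some $c>0$. Moreover,
\[
 \bE W_{\rm s}\lap\max_jK_j^{n-1+4n\eps}\max(\rho_j,1/K)^{n-2}
 \le K^{1-4n\eps}
\]
pointwise, if the extra ports are left out. Since $\|G\|\le CR/K$, applying
(A1) to $\sum G^*W_jG$ and $\sum GW_jG^*$ gives the first assertion.

Split the cells into two deterministic classes $I$ and $I'$, with weights $W_I$
and $W_{I'}$. For $i\in I$, condition on $x_i$ and apply (A1) to the sum over
$I'$. We obtain
\[
 \|W_i^{1/2}GW_{I'}^{1/2}\|^2\lap K^{-2c}+K^{1-4n\eps}R/K.
\]
Now condition on $I'$ and apply (A1) to
$\sum_{i\in I}W_{I'}^{1/2}G^*W_iGW_{I'}^{1/2}$, discarding any summand that
violates the last bound. The expectation of this sum is $\lap K^{-4n\eps}R$.
Hence $\|W_I^{1/2}GW_{I'}^{1/2}\|\le K^{-c'}$, except with probability
$O(K^{-M})$ for every $M$. The off-diagonal sum is four times the average of
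$W_I^{1/2}GW_{I'}^{1/2}$ over all splittings, and these operators are always
bounded by a power of $K$. Markov's inequality gives the second assertion. An
extra port is handled like the single index $i$ above. There are only countably
many choices of extra ports with balls of rational radius.

(b) The same proof applies, with $\bE W\lap K^{1+4n\eps}$,
$\|W_j^{1/2}G\|^2\le CK^{4\eps}R/K$, and
$\|W_i^{1/2}GW_j^{1/2}\|\le CK^{4\eps}$ for all $i$ and $j$.

(c) By (A2),
\[
 r^{-n}\|1_{B_j}(|H_0-\la|+K)^{-1/2}\|^2\lap K^{n-2}+r^{-n}/\la\le CN/K.
\]
Also $\bE\sum r^{-n}1_{B_j}\le CN$. Apply (A1).

(d) By (A2), each summand is a form of norm $\lap K^{n-1}$ on the range of
$\Pi$. Jensen's inequality and Poincar\'e's inequality on the tripled cells
bound the expectation below by
$cN(\|u\|_\cS^2-CK^{-2-2\eps}\|\nabla u\|^2)$. Since $\|\nabla u\|\le CK\|u\|$,
the lower bound in (A1) completes the proof.
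\end{proof}

Let $(H-\la)\psi=(f,y)$. The smooth part of the weight and $V_1-V_0$ contribute
a uniformly bounded potential, whose product with $\vp$ we include in $f$. Let
$Z_j$ be the norm of the resonant terminal components at the $j$th port, and
put $\xi_j=KZ_j+|y_j|+\|f\|_{B_j}$.

\begin{lemma}\label{lem:weak}
For a weak port there is a function $u$ on $B_j$, equal to $\vp$ near the
boundary, such that $s_j=(H_0-\la)u$ satisfies
\begin{equation}\label{eq:w1}
 \|s_j\|+r^{-2}\|u-\vp\|_{B_j}\lap\vartheta r^{-2}\|u\|_{B_j}+K^{1/2}\xi_j.
\end{equation}
For a middle port,
\begin{equation}\label{eq:w2}
 |z_j|\lap(\rho_j/r)^{n/2}K^{1/2}\|u\|_{B_j}+K^{-1}\xi_j.
\end{equation}
If the port has a resonant path, then
\begin{equation}\label{eq:w3}
 |\av_ju|\lap K^{-4\eps}r^{-n/2}\|u\|_{B_j}+\rho_j^{-n/2}K^{-3/2}\xi_j.
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho=\rho_j$ and $g=\rho^{n/2}K_j^{3/2}$. On a nonresonant path we solve
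\eqref{eq:block} by inverting the matrix. On a resonant path we solve it
recursively from the terminal site. In both cases the components on the $l$th
path are at most $C(g|v(x_j)|+\xi_j)/(|lK_j-\la|+K_j)$. A resonant path also
gives $g|v(x_j)|\le C\xi_j$. Summing over $l$, we get
\begin{equation}\label{eq:q}
 |q_j|\lap\rho^nK^2|v(x_j)|+\rho^{n/2}K^{1/2}\xi_j,\qquad
 |z_j|\le CK_j^{-1}(g|v(x_j)|+\xi_j).
\end{equation}

Let $v_0$ solve $(H_0-\la)v_0=0$ in $B_j$ with the boundary values of $v$, and
put $e=v-v_0$. As $Kr\to0$, the weighted Dirichlet problem is coercive by
\eqref{eq:poin}. On the half ball,
$|v_0|+r|\nabla v_0|\le Cr^{-n/2}\|v_0\|_{B_j}$, and
$\int_{B_j}(w^2-1)\le C\rho^n$. Test the difference of the two equations
against $e$. With $L=\log(r/\rho)$, we obtain
\begin{equation}\label{eq:energy}
\begin{gathered}
 \|w\nabla e\|\le C\bigl((\rho/r)^{n/2}r^{-1}\|\vp\|_{B_j}+r\|f\|_{B_j}
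   +L\rho^{1-n/2}|q_j|\bigr),\\
 \|we\|\le Cr\|w\nabla e\|,\qquad |e(x_j)|\le CL\rho^{1-n/2}\|w\nabla e\|.
\end{gathered}
\end{equation}
Insert \eqref{eq:q}, and absorb the term containing $e(x_j)$, whose
coefficient is $\lap(K\rho)^2$. It follows that
\begin{align*}
 r^{-1}\|w\nabla e\|&\lap\vartheta r^{-2}\|\vp\|_{B_j}+K^{1/2}\xi_j,\\
 |e(x_j)|&\lap\vartheta r^{-n/2}\|\vp\|_{B_j}+\rho^{-n/2}K^{-3/2}\xi_j.
\end{align*}
Put $u=v_0+(1-\chi)e$, where the cutoff $\chi$ equals $1$ on $B(x_j,r/4)$ and
vanishes outside $B(x_j,r/2)$. Then \eqref{eq:w1} and \eqref{eq:w2} follow. For
\eqref{eq:w3} we also use the mean value estimate
$|\av_jv_0-v_0(x_j)|\le C(Kr)^2r^{-n/2}\|v_0\|_{B_j}$.
\end{proof}

At a strong port let $U=\Delta w/w$. It is radial and is
$O(|x-x_j|^{-2})$, uniformly. Let the cutoff $\chi$ equal $1$ on $B(x_j,1/K)$
and vanish outside $B(x_j,2/K)$. Put
\[
 u=(1-\chi)\vp,\qquad s_j=[\Delta,\chi]\vp-Uu,\qquad a_j=\|W_j^{1/2}\vp\|.
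\]
Then $(H_0-\la)u=(1-\chi)f+s_j$, and interior estimates give
$\|W_j^{-1/2}s_j\|\le C(a_j+\xi_j/K)$.

\begin{lemma}\label{lem:strong}
For large $\la$ and every strong port,
\[
 a_j\le C\bigl(\|W_j^{1/2}(u-Gs_j)\|+\xi_j/K\bigr).
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\la\to\infty$ along which $a_j=1$ and the
expression in brackets tends to zero. We pass to subsequences freely.

\emph{Step 1.} We claim that, for some fixed $\varsigma\in(0,1)$, the operator
with the Dirichlet condition on the ball of radius $s=\varsigma/K$ about the
port, block included, has no spectrum in $[\la/2,2\la]$.

Suppose first that the port has a block. The form is $o(\la)$ on the subspace
$v=0$. By \eqref{eq:poin} it is at least $cs^{-2}-C$ on the subspace $z_j=0$.
The claim follows from the min-max principle.

Now suppose that the port is being closed. Let $I$ be the set of $i\ge1$ with
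$Kr_i\to0$, and take $\varsigma$ so small that $r_i>s$ for the other $i\ge1$.
By \eqref{eq:hardy}, the form is at least $cs^{-2}-C$ on the functions with
$\bar v(r_i)=0$ for $i\in I$. Next take radial functions that have arbitrary
values at the $r_i$ with $i\in I$, vanish at the other $r_i$ and for
$r\ge r_0$, and minimize the energy in between. By \eqref{eq:res} their energy
is bounded. By \eqref{eq:hardy} their mass in $\{|x|\ge s/2\}$ tends to zero.
After cutting off at the radius $s$, we get a space of dimension $\#I$ on which
the form is $o(\la)$. This proves the claim.

\emph{Step 2.} Rescale by putting $\Phi(x)=K^{1-n/2}\vp(x_j+x/K)$. The rescaled
sources converge weakly in $(1+|x|)^{-1}L^2$ to some $S$. By (A3) and
\eqref{eq:tail}, the rescaled $Gs_j$ converge in $L^2_{\rm loc}$ to
$\Psi=(-\Delta-1-i0)^{-1}S$. On the rescaled ball $B_j$, the function $\Psi$ is
the limit of the rescaled $u$, so it is real there. The imaginary part of
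$\Psi$ is analytic, and therefore vanishes identically. Thus $\widehat S=0$ on
the unit sphere, and $T^{-1}\int_{|x|<T}\Psi^2\to0$ as $T\to\infty$.

For $|x|>2$ we have $(-\Delta+U_\infty-1)\Psi=0$, with a radial
$U_\infty=O(|x|^{-2})$. Every spherical harmonic component of a solution of
this equation is asymptotic to $|x|^{(1-n)/2}(c_+e^{i|x|}+c_-e^{-i|x|})$, and
it vanishes if $c_\pm=0$. Hence $\Psi=0$ for $|x|>2$. By uniqueness for the
radial equations, $\Phi\to0$ in $L^2$ on every annulus within the rescaled
ball. Apply Step~1 to $\psi$, cut off inside the ball of radius $s$. It shows
that $\Phi\to0$ in $L^2$ near the origin as well. Finally, \eqref{eq:tail}
bounds the contribution of $|x|\ge L$ to $a_j$ by $CL^{-1/2}+o(1)$. Thus
$a_j\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:obs}]
Suppose that $\sum Z_j^2<\la^{-\si}$, so that
$\sum\xi_j^2\le CK^{2-2\si}$. Define $u$ as above in the balls $B_j$, and put
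$u=\vp$ elsewhere. By \eqref{eq:w1} and interior estimates, the $H^2$-norm of
$u$ is $O(\la)$ on $\{\la/(8C_1)\le V_0\le300\la\}$, and its gradient has norm
$O(K)$ there. We shall use cutoffs $\theta$ that vary on the scale $R$. In
\eqref{eq:w1} we may replace $s_j$ by $\theta s_j$ and $\|u\|_{B_j}$ by
$\|\theta u\|_{B_j}+r\|u\|_{B_j}$.

\emph{Step 1: the inner region.} Let $\theta$ be supported in $\Omega$ and
equal to $1$ on $B(0,\kappa R/2)$. Then
$(H_0-\la)\theta u=F+\sum\theta s_j$. Interpolating between $L^2$ and $H^2$ on
the support of $\nabla\theta$, we get
\[
 \|F\|\le C(K/R)\|u\|_\cS^{1/2}+C.
\]
Put
\[
 a^2=\sum_{\rm strong}a_j^2,\qquad a'=\|W_{\rm w}^{1/2}\theta u\|,\qquad
 s'=\Bigl\|W_{\rm w}^{-1/2}\sum_{\rm weak}\theta s_j\Bigr\|.
\]
Up to a negligible error, $\theta u=GF+\sum G\theta s_j$.
Lemmata~\ref{lem:rand}--\ref{lem:strong} now give
\begin{gather*}
 a\lap(R/K)^{1/2}\|F\|+K^{8n\eps}s'+1,\qquad
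 s'\lap\vartheta a'+K^{1/2-\si},\\
 a'\lap K^{8n\eps}(K^{-1/2}\|F\|+a+s'+1).
\end{gather*}
In the first of these, the off-diagonal term $o(1)a$ has been absorbed. Hence
$s'\le K^{1/2-30n\eps}$ and $a\lap K^{1/2}$, and
\begin{equation}\label{eq:inner}
 \|\theta u\|\lap\frac RK\|F\|+\Bigl(\frac RK\Bigr)^{1/2}a
 +K^{-1/2+4n\eps}s'+K^{-\eps}\lap\|u\|_\cS^{1/2}+K^{-\eps}.
\end{equation}
The bound for $a$, together with \eqref{eq:w1}, also shows that $u-\vp=o(1)$ in
$L^2(\{V_0\le8\la\})$.

\emph{Step 2: the shell.} Now let $\theta$ be supported in
$\{\la/(8C_1)\le V_0\le200\la\}$ and equal to $1$ on
$\{\la/(5C_1)\le V_0\le110\la\}$. Use \eqref{eq:w1}, Lemma~\ref{lem:rand}(c),
and the dual of the latter. We find that the norm of $(H_0-\la)\theta u$ dual
to $|||\cdot|||$ is
\[
 \lap K^{1/2-\eps}+\vartheta K^{(4n+4)\eps}|||\theta u|||.
\]
Therefore
\begin{equation}\label{eq:shell}
 |||\theta u|||\le CK^{1/2},\qquad |||(1-\Pi)\theta u|||\lap K^{1/2-\eps}.
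\end{equation}

\emph{Step 3: location of the mass.} By \eqref{eq:w2}, \eqref{eq:shell}, and
Lemma~\ref{lem:rand}(c), the blocks with $\la/(4C_1)\le K_j^2\le100\la$ carry
mass $o(1)$. For the lower blocks $A_j\le\la/2$, and the same conclusion
follows from \eqref{eq:block} and \eqref{eq:small}. By \eqref{eq:low}, the
higher blocks and the region $\{V_0\ge8\la\}$ together carry at most
$1/4+o(1)$. Thus \eqref{eq:inner} forces $\|u\|_\cS\ge(\log\la)^{-C}$.

Apply Lemma~\ref{lem:rand}(d) to $\Pi\theta u$ and Lemma~\ref{lem:rand}(c) to
$(1-\Pi)\theta u$. We get $\sum(\av_ju)^2\ge N(\log\la)^{-C}$ for the sum
in~(d). On the other hand, \eqref{eq:w3}, (c), and \eqref{eq:shell} bound this
sum by
\[
 \lap NK^{-8\eps}+K^{n+\si}K^{-3}K^{2-2\si}\le CNK^{-8\eps}.
\]
This contradiction completes the proof.
\end{proof}

\section{Separation of the eigenvalues}\label{sec:sep}

In this section we add further sites until the eigenvalues are separated by
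almost their mean distance. For $b_0\le b<\beta$ put
\[
 \de=\la^{-b},\qquad \ga=\de\la^{-4\si},\qquad \de'=\de\la^{-5\si},\qquad
 \eta=\la^{-3\si}.
\]
These scales are evaluated at the energy under consideration, and
$\eta^2\de\ll\de'\ll\ga\ll\eta\de$. Let $S(\la)$ be the set of deep sites with
frequency in $[\la/2,3\la/2]$. We say that $H$ has \emph{property} $(m,b)$ if,
for some $c>0$ and all $\la\ge1/c$, the following holds:
\begin{itemize}
\item[(P1)] there are at most $\la^{1+b}/c$ sites and eigenvalues below $\la$;
\item[(P2)] there are at most $m$ eigenvalues in $[\la-c\de,\la+c\de]$;
\item[(P3)] if $\|(H-\la)\psi\|\le c\de\|\psi\|$, then
$\sum_{e\in S(\la)}(\psi,e)^2\ge c\la^{-\si}\|\psi\|^2$.
\end{itemize}
The count of eigenvalues in (P1) follows from (P2). By Lemma~\ref{lem:conv} it
does so uniformly along convergent sequences.

Two operators are \emph{equivalent} if they differ only in finitely many
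blocks, and these blocks have the same $c_j$ and the same moments
$(A_j^ig_j,g_j)$ for $i\le2p$. We also allow the addition or removal of a
finite-dimensional orthogonal summand. The following changes lead to an
equivalent operator:
\begin{itemize}
\item adding to a block a \emph{deep perturbation}, that is, a symmetric
matrix supported on its deep vectors;
\item attaching a new site to a deep vector;
\item removing an invariant subspace of a block that is orthogonal to $g_j$.
\end{itemize}

\begin{lemma}\label{lem:equiv}
Let $H$ and $\widetilde H$ be equivalent and let $\zeta$ be a large complex
number. There is a linear map $\psi\mapsto\tilde\psi$ between their domains
such that
\begin{align*}
 \|\tilde\psi-\psi\|&\le C|\zeta|^{-1}(\|\psi\|+\|(H-\zeta)\psi\|),\\
 \|(\widetilde H-\zeta)\tilde\psi-(H-\zeta)\psi\|
 &\le C|\zeta|^{-p}\|\psi\|+C\|y'\|,
\end{align*}
where $y'$ is the part of $(H-\zeta)\psi$ in the altered blocks and $C$ depends
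only on these blocks. In particular, equivalence preserves property $(m,b)$.
\end{lemma}

\begin{proof}
Write an altered block as $\bR g\oplus g^\perp$. The two operators agree except
on $g^\perp$ and in its coupling to $g$. Keep all the other components of
$\psi$, and define the component of $\tilde\psi$ in $g^\perp$ by solving the
equation $(\widetilde H-\zeta)\tilde\psi=0$ there. The components in $g^\perp$
satisfy the first bound. Since the moments agree, the Schur complements of
$g^\perp$ differ by $O(|\zeta|^{2-2p})$. This gives the second bound. As
$\la^{-p}\ll\de$, the map transfers spaces of approximate eigenvectors, and
hence transfers (P2) and (P3) with a smaller $c$.
\end{proof}

Now let the $\omega_{jl}$ of a base operator be independent and uniformly
distributed. The next lemma is an estimate of the type due to
\textsc{Wegner}~\cite{We} and \textsc{Minami}~\cite{Mi}. Its proof follows
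\textsc{Combes, Germinet, and Klein}~\cite{CGK}.

\begin{lemma}\label{lem:weg}
The probability that some interval $[\la-\la^{-b_0},\la+\la^{-b_0}]$ with
$\la\ge E$ contains more than $m_0$ eigenvalues tends to zero as $E\to\infty$.
This is uniform along the opening and closing families, and it remains true
when finitely many blocks are fixed.
\end{lemma}

\begin{proof}
Let $I$ be an interval of length $O(\la^{-b_0})$ within distance $1$ of an
integer $\la$, and let $X$ be the number of eigenvalues in $I$. By
Proposition~\ref{pro:obs}, $X\le\la^\si\sum_e(1_I(H)e,e)$. The sum is over the
$O(K^{n-1+5n\eps})$ terminal sites of resonant paths. The integral of
$(1_I(H)e,e)$ over the frequency of $e$ is at most $|I|$, by spectral averaging
\cite[Ch.~11]{Si}. Resampling this frequency changes $X$ by at most one.
Therefore
\[
 \bP(X\ge k+1)\le C\la^\si K^{n-2+5n\eps}|I|\,\bP(X\ge k)
 \le C\la^{-\alpha}\,\bP(X\ge k).
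\]
Iterate, and sum over a covering family of intervals. The sum converges because
$\alpha m_0\ge b_0+3$.
\end{proof}

Let $\cG_c$ be the event that (P2) holds with $m_0$, $b_0$, and $c$. A base
operator is \emph{generic} if, for some $c$, it lies in $\cG_c$ and, for all
large $k$, the event $\cG_c$ has positive conditional probability given its
first $k$ blocks. By Fubini's theorem, almost every point of $\cG_c$ has this
property, also when finitely many blocks are fixed. Generic operators have
property $(m_0,b_0)$, by \eqref{eq:count} and Proposition~\ref{pro:obs}. By
Lemma~\ref{lem:equiv}, genericity is preserved by equivalence.

Let $H$ have property $(m,b)$, and put
\[
 d(t)=|t-\la|+\de(\la),\qquad \pi(\la,e)=(d(H)^{-1}e,e).
\]
An \emph{extension} $H'$ of $H$ is obtained by adding sites $f_k$ with
frequencies $t_k$. Each $f_k$ is joined to one deep site $e_k$ by an entry
$a_k$. Finitely many $f_k$ are arbitrary, and for large energies we require the
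following.
\begin{itemize}
\item[(E1)] Each $t_k$ is within $O(\de')$ of $m$ eigenvalues of $H$, which we
call its group. Different sites have different groups. For some $c'>0$, any $m$
eigenvalues in $[\la-c'\de',\la+c'\de']$ form one of these groups.
\item[(E2)] The frequency of $e_k$ is comparable to $t_k$, and
$a_k^2=O(t_k^{1-6\si}\de(t_k))$. If $\Pi_k$ is the spectral projection of the
group, then $\ga_k:=|a_k|\,\|\Pi_ke_k\|\asymp\ga(t_k)$.
\item[(E3)] $\sum_ka_k^2\,\pi(\la,e_k)/d(t_k)=O(\eta(\la)^2)$.
\end{itemize}
The $t_k$ are then $c\de/2$-separated. Each block receives finitely many new
sites, and the sum of their $a_k^2$ is $o(K_j^4)$. So \eqref{eq:tame} persists,
and the new sites are deep.

Write $H'=D+\cB$ with $D=H\oplus\operatorname{diag}(t_k)$. The sum in (E3) is a
squared Hilbert--Schmidt norm, and it gives
\begin{equation}\label{eq:BS}
 \|d(D)^{-1/2}\cB\,d(D)^{-1/2}\|=O(\eta).
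\end{equation}

\begin{lemma}\label{lem:split}
The extension $H'$ has property $(\max(m-1,1),b+5\si)$.
\end{lemma}

\begin{proof}
Let $Q$ be the spectral projection of $D$ for $[\la-c\de/8,\la+c\de/8]$.
Suppose that $\|\psi\|=1$ and $\|(H'-\la)\psi\|\le t\le\de$. Use \eqref{eq:BS}
to solve for $(1-Q)\psi$. We obtain
\begin{equation}\label{eq:schur}
 \|(1-Q)\psi\|\le C(\eta+t/\de),\qquad
 \|(QH'Q-\la)Q\psi\|\le t+C\eta(\eta\de+t).
\end{equation}
Take $t=c''\de'$ with a small $c''$. The first bound is $O(\la^{-3\si})$, so
(P3) passes from $H$ to $H'$. By the second, $QH'Q$ has at least as many
eigenvalues within $3t$ of $\la$ as $H'$ has within $t$.

If no $t_k$ lies in the interval of $Q$, then this number is at most $m-1$, by
(E1). Otherwise the range of $Q$ lies in the span of $f_k$ and its group, and
all eigenvalues of $QH'Q$ are within $O(\ga)$ of $t_k$. If one of them is
within $3t$ of $\la$, then the whole group is included. In that case
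$QH'Q-t_k$ is, up to $O(\de')$, an operator with the simple eigenvalues
$\pm\ga_k$ and the eigenvalue $0$ of multiplicity $m-1$. This proves (P2), and
(P1) is clear.
\end{proof}

\begin{lemma}\label{lem:ext}
Every operator with property $(m,b)$ has an extension. More generally, let $H'$
be an extension of $H$, and let $H_\nu\to H$ have property $(m,b)$ uniformly.
Suppose that no $e_k$ lies in a block that is being opened or closed. Then
there are extensions $H'_\nu\to H'$ with uniform constants, and each given
$f_k$ is a site of $H'_\nu$ for all large $\nu$.
\end{lemma}

\begin{proof}
Consider any collection of high groups of $m$ eigenvalues, each of diameter at
most $\de'$. Let $t_k$ be an eigenvalue of the $k$th group and put
$\varrho_k(e)=\|\Pi_ke\|^2$. By (P3),
$\sum_{e\in S(t_k)}\varrho_k(e)\ge ct_k^{-\si}$. We also have, for $e\in S(t)$,
\begin{equation}\label{eq:pi}
 \pi(\la,e)\le\frac C{\de(t)},\qquad
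 \sum_{e\in S(t)}\pi(\la,e)\le\frac{C\log\max(t,\la)}{\de(t)}.
\end{equation}
For $\la\le2t$ these bounds follow from (P1) and (P2). For $\la>2t$ we use in
addition \eqref{eq:deep}, by which the spectral subspace above $\la/2$ has
weight $O((t/\la)^{2p})$ on $S(t)$.

By \eqref{eq:pi}, at least half of the mass of $\varrho_k$ on $S(t_k)$ is
carried by the sites with
\begin{equation}\label{eq:good}
 \varrho_k(e)\ge c_*\frac{t_k^{-\si}\de(t_k)}{\log t_k}
 \Bigl(\pi(t_k,e)+\frac1{t_k}\Bigr),
\end{equation}
if $c_*$ is small. Choose the $e_k$ independently among these sites, with
probabilities proportional to $\varrho_k$, and put
$a_k^2=\ga(t_k)^2/\varrho_k(e_k)$. Then
$a_k^2\le Ct_k^{1-7\si}\de(t_k)\log t_k$, and (E2) holds.

Let $X_k$ be the $k$th term in (E3). We claim that $X_k\lap\la^{-7\si}$. If
$\la/2\le t_k\le2\la$, this follows from \eqref{eq:good} and the inequality
$d(\mu)d(t_k)\ge c\de(|\mu-t_k|+\de)$. Otherwise it follows from the bound for
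$a_k$ and the first bound in \eqref{eq:pi}. The second bound in \eqref{eq:pi}
and the separation of the $t_k$ give
\[
 \sum_k\bE X_k\le C\int_2^\infty
 \frac{t^{-7\si}\log\max(t,\la)}{d(t)}\,dt\lap\la^{-7\si}.
\]
By Chernoff's inequality, $\sum X_k\le\eta^2$ except with probability
$\exp(-\la^{\si/2})$. The sum changes by a bounded factor when $\la$ moves by
$\de$. A union bound over a net therefore gives a choice satisfying (E3), with
constants that depend only on those of $H$. This proves the first assertion.

For the second, fix a large $E$ and keep the sites with $t_k\le E$. By
Lemma~\ref{lem:conv}, for large $\nu$ they satisfy (E1) and (E2) relative to
$H_\nu$, with the constants doubled. Their contribution to (E3) is at most
$C(E)/\la\le\eta^2$ for $\la\ge\la(E)$. For $\la\le\la(E)$ it is bounded
independently of $E$ when $\nu$ is large, again by Lemma~\ref{lem:conv}. The
high groups of $H_\nu$ of diameter at most $c'\de'/2$ that are not yet served
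lie above $E-1$. We serve them by the first part of the proof. It remains to
let $E$ tend to infinity slowly with $\nu$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $H'$ be an extension of $H$ and let $\widetilde H$ be equivalent to $H$.
After finitely many sites are discarded, the same data define an extension of
$\widetilde H$. The numbers $\ga_k$ change by $o(\de')$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:equiv}, groups move by $O(\la^{-p})$, which gives (E1). Let
$e$ be a site outside the altered blocks, let $\operatorname{Re}\zeta$ be near
$\la$, and let $\zeta$ be at distance at least $c\de/8$ from both spectra. The
same lemma gives
\[
 \|(\widetilde H-\zeta)^{-1}e-(H-\zeta)^{-1}e\|
 \le C\la^{-1}\|(H-\zeta)^{-1}e\|.
\]
Since $\pi(\la,e)\asymp\int_\de^\infty\|(H-\la-iy)^{-1}e\|^2dy$, condition (E3)
is preserved. On the circle $|\zeta-t_k|=c\de/4$, (E3) gives
$|a_k|\,\|(H-\zeta)^{-1}e_k\|\le C$. Integrating over this circle, we see that
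$\ga_k$ changes by $O(\de/\la)$.
\end{proof}

Call an operator \emph{admissible} if it is obtained from a generic base
operator by $m_0$ successive extensions. The last of these starts from property
$(1,b)$ with $b=b_0+5\si(m_0-1)$. From now on $b$ has this value, and the
scales and the data $t_k$, $a_k$, $\ga_k$ refer to the last extension. Note
that $\la^{-\beta}\ll\de'$.

By Lemma~\ref{lem:transfer}, an operator equivalent to an admissible one is
admissible: we substitute the final version of the altered blocks in every
member of the chain. In the same way we may assume that any given finite set of
blocks is untouched by the extensions.

\begin{proposition}\label{pro:cont}
Let $H$ be admissible, and let an opening or closing family tend to $H$. Then
the remaining blocks can be chosen so that the operators $H_\nu$ are admissible
with uniform constants and $H_\nu\to H$. Each given block is eventually that of
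$H$.
\end{proposition}

\begin{proof}
Assume that the varying block is untouched by the extensions. Condition on the
first $k$ blocks of the base operator, and let $\varpi>0$ be the conditional
probability of $\cG_c$. Choose $E$ so that the probability in
Lemma~\ref{lem:weg} is less than $\varpi/2$ for all $\nu$. For every point of
$\cG_c$, Lemma~\ref{lem:conv} shows that the $\nu$th base operator satisfies
(P2) with the constant $c/2$ on $[2/c,E]$ when $\nu$ is large. So for large
$\nu$ its event $\cG_{c/2}$ has positive conditional probability, and contains
a generic point. Let $k$ tend to infinity slowly, and apply
Lemmata~\ref{lem:split} and~\ref{lem:ext} $m_0$ times.
\end{proof}

\section{Control of the eigenvalues}\label{sec:ctrl}

We now show that the last extension allows us to place all high eigenvalues
exactly, and that the others can be placed too.

Let $H$ be admissible, and let $\zeta$ vary in a finite-dimensional space $\cZ$
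of deep perturbations. For the sites with $t_k\ge E_0$, replace $t_k$ by
$t_k+\ga_k\theta_k'$ and $a_k$ by $a_k(1+\theta_k'')^{1/2}$. Denote the
resulting operator by $H(\theta,\zeta)$, where $\theta\in\ell^\infty$.

\begin{lemma}\label{lem:pin}
The high eigenvalues of $H$ are simple. There are two of them for each $k$, and
they have the form $t_k\pm\ga_k+O(\de')$. Let $\la_k^\pm$ be any real numbers
of this form. If $E_0$ is large and $\zeta$ is small, then there is a unique
$\theta=\theta(\zeta)$ with $\|\theta\|_\infty\le1/4$ such that all the
$\la_k^\pm$ with $t_k\ge E_0$ are eigenvalues of $H(\theta,\zeta)$. The map
$\theta(\zeta)$ is holomorphic. For real $\zeta$, the operator
$H(\theta(\zeta),\zeta)$ is admissible, and above a fixed level it has no other
eigenvalues. All bounds depend only on $\cZ$ and the constants in the
hypotheses.
\end{lemma}

\begin{proof}
For a fixed deep vector $e$ we have $(d(D)^{-1}e,e)=O(1/\la)$, because $e$ lies
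in the domain of $D^p$. So \eqref{eq:BS} remains true when the changes due to
$\zeta$ and to complex $\theta$ with $\|\theta\|_\infty<1/2$ are included in
$\cB$. Take the Schur complement onto the span of $f_k$ and the eigenvector in
its group. The perturbation $\zeta$ contributes $O(\la^{-2p})$ on this span.
For $|\la-t_k|\le C\ga$ the complement is therefore
\begin{equation}\label{eq:2x2}
 \begin{pmatrix}
 t_k-\la&\ga_k(1+\theta_k'')^{1/2}\\
 \ga_k(1+\theta_k'')^{1/2}&t_k+\ga_k\theta_k'-\la
 \end{pmatrix}+O(\de'),
\end{equation}
and it is holomorphic in $\la$, $\theta$, and $\zeta$. For $\theta=0$ its
determinant changes sign within $O(\de')$ of $t_k\pm\ga_k$. For real
parameters, \eqref{eq:schur} shows that every high eigenvalue is within
$O(\ga)$ of some $t_k$, and that there are at most two for each $k$.

At $\la=\la_k^\pm$, the determinant of \eqref{eq:2x2} divided by $\ga_k^2$ is
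$\mp\theta_k'-\theta_k''+O(t_k^{-\si})$. Our conditions thus take the form
$\theta=F(\theta,\zeta)$, with $F$ holomorphic and $F_k=O(t_k^{-\si})$. By
Cauchy's estimates, $F$ is a contraction of the ball $\|\theta\|_\infty\le1/4$
when $E_0$ is large. Its fixed point has $\ga_k\theta_k=O(\de')$, so (E1)--(E3)
persist.
\end{proof}

Suppose that $H$ has simple spectrum, and take for $\la_k^\pm$ its own
eigenvalues, so that $\theta(0)=0$. The finitely many other eigenvalues of
$H(\theta(\zeta),\zeta)$ form a vector $\Phi(\zeta)$. We call $H$
\emph{regular} if $\Phi'(0)$ is surjective for some $\cZ$ and $E_0$. We call it
\emph{regular off the port} $j$ if, in addition, neither $\cZ$ nor the sites
with $t_k\ge E_0$ involve the $j$th block. The level $E_0$ can always be
raised, by adding the released parameters $t_k$ and $a_k$ to $\cZ$.

Regularity survives the removal of an invariant subspace orthogonal to $g_j$,
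since the first variations of the remaining eigenvalues do not change.

It also survives the addition of a summand $J$ as in Section~\ref{sec:ports},
if $\spec J$ is disjoint from $\spec H$. To see this, we must show that a
nonzero function $F(J)$ cannot vanish on the deep vectors as a bilinear form.
If it did, its last column, which is nonzero, would have its last nonzero entry
in a row $t\le p$. Its $(2p+1-i)$th column is obtained from the last one by
applying a polynomial in $J$ of degree $i$, so it has a nonzero entry in the
row $t+i$. The choice $i=p+1-t$ gives a contradiction.

\begin{proposition}\label{pro:stab}
Let $H$ be regular. Consider the constant family, or an opening family tending
to $H$, or a closing family at a port off which $H$ is regular. Let the sets
$\La_\nu$ satisfy $\dist(\la,\La_\nu)\le C\la^{-\beta}$ for $\la\ge1$, and
suppose that $\dist(\mu,\La_\nu)\to0$ for every $\mu\in\spec H$. Then, for
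large $\nu$, the blocks can be chosen so that the $H_\nu$ are regular, with
uniform constants, $\spec H_\nu\subset\La_\nu$, and $H_\nu\to H$.

If $\La_\nu=\La\supset\spec H$ for all $\nu$, then each eigenvalue of $H$ can
be made an eigenvalue of $H_\nu$ for all large $\nu$.
\end{proposition}

\begin{proof}
Take the operators $H_\nu$ of Proposition~\ref{pro:cont}, or $H_\nu=H$ for the
constant family. Choose $\la_k^\pm\in\La_\nu$ as in Lemma~\ref{lem:pin}, with a
uniform remainder, so that for each fixed site they converge to the two
eigenvalues of $H$. This is possible because $\la^{-\beta}\ll\de'$. In the last
case of the statement, we take them eventually equal to these eigenvalues.

Lemma~\ref{lem:pin} applies with a common $E_0$ and gives $\theta_\nu(\zeta)$.
For real $\zeta$, Lemma~\ref{lem:conv} shows that every coordinatewise limit
point of $\theta_\nu(\zeta)$ solves the limiting problem. By uniqueness,
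$\theta_\nu(\zeta)\to\theta(\zeta)$ coordinatewise. Hence the vectors
$\Phi_\nu(\zeta)$ of the remaining eigenvalues converge to $\Phi(\zeta)$.

By Cauchy's estimates, $\|\theta_\nu(\zeta)-\theta_\nu(0)\|_\infty\le C|\zeta|$.
So the dependence on $\zeta$ is a holomorphic form perturbation with relative
bound $C|\zeta|$, uniformly in $\nu$. The $\Phi_\nu$ are therefore holomorphic
and uniformly bounded near $0$, and their derivatives converge as well. As
$\Phi'(0)$ is surjective, we can find $\zeta_\nu\to0$ such that
$\Phi_\nu(\zeta_\nu)$ is any prescribed sequence tending to $\Phi(0)$, and
$\Phi_\nu'(\zeta_\nu)$ is surjective. We choose this sequence with components
in $\La_\nu$.

No other eigenvalues appear. At high energies this follows from
Lemma~\ref{lem:pin}, and on bounded intervals from Lemma~\ref{lem:conv}.
\end{proof}

Before a port is closed, its role in the control has to be passed to other
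ports. Fix a port $j$ whose block is cyclic. Call an eigenvector
\emph{invisible} if it is orthogonal to all deep vectors outside the $j$th
block. We also use this notion with no port excluded.

\begin{lemma}\label{lem:vis}
An admissible operator can be changed into one without invisible eigenvectors
by opening finitely many arbitrarily small ports, as far out as we please. If
the operator is regular and has its spectrum in $\La$, these properties can be
retained, together with any given finite set of eigenvalues.
\end{lemma}

\begin{proof}
By (P3), the invisible eigenvectors span a space of finite dimension. An
eigenvector with $\vp=0$ has components that are eigenvectors of the blocks and
are orthogonal to the $g_i$. These components are deep, and there is none in
the cyclic block $j$. Thus an invisible eigenvector has $\vp\ne0$. By unique
continuation in the complement of the ports, $\vp(y)\ne0$ on a dense open set.

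Open a port at such a point $y$, using Proposition~\ref{pro:cont} or
Proposition~\ref{pro:stab}, with $\spec J\subset\La\setminus\spec H$. The
invisible eigenvectors of $H_\nu$ have bounded eigenvalues, because (P3) is
uniform. Solving \eqref{eq:block} recursively from the deep sites of the new
block, we see that they satisfy $v_\nu(y)=0$. Estimate \eqref{eq:energy}, with
a fixed small $r$, shows that $v_\nu(y)$ converges to the value at $y$ of the
limit eigenvector. So their limits are invisible eigenvectors of $H$ that
vanish at $y$. The dimension has dropped for large $\nu$, and we repeat the
step.
\end{proof}

Next we attach finitely many new sites to deep unit vectors $e_i$, with
frequencies near distinct points $\tau_i\notin\spec H$ and with small couplings
$\sqrt{\xi_i}$. Eliminating these sites adds the deep perturbation
$\sum\xi_i(\la-\tau_i)^{-1}(\cdot,e_i)e_i$. So Lemma~\ref{lem:pin} still
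applies, and $\Phi$, enlarged by the new eigenvalues, is holomorphic near
$\xi=0$. If $H$ is regular, the implicit function theorem gives the following:
\begin{itemize}
\item[($*$)] for all small $\xi_i>0$, small changes of $\zeta$, $\theta$, and
the new frequencies produce a regular operator whose spectrum is
$\spec H\cup\{\tau_i\}$.
\end{itemize}

\begin{lemma}\label{lem:ctrl}
Let $H$ be admissible, with simple spectrum and no invisible eigenvectors. Then
one can choose $e_i$ outside the $j$th block and $\tau_i\in\La\setminus\spec H$
so that the operators with all $\xi_i>0$ small are regular off the port $j$.
This remains true after small changes of $\zeta$ and of the new frequencies.
\end{lemma}

\begin{proof}
Take $E_0$ so large that the sites above it avoid the $j$th block. Let
$\psi_l$ be the eigenvectors of $H$ and $\mu_l$ its eigenvalues. For a single
new site and fixed $\theta$,
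\[
 \partial_\xi\mu_l=(\psi_l,e)^2/(\mu_l-\tau)\quad\text{at }\xi=0,
\]
and this is $o(\ga(\mu_l))$ because $e$ is deep. Differentiate the equations of
Lemma~\ref{lem:pin}. The $\la$-derivative of the determinant of
\eqref{eq:2x2} is $O(\ga_k)$. So $\partial_\xi\theta$ is a bounded linear
function of the sequence $(\partial_\xi\mu_l/\ga(\mu_l))\in c_0$, and this
function does not depend on $e$ or $\tau$. Since $c_0^*=\ell^1$, for every
nonzero covector $\mathbf c$ we have
\[
 \mathbf c\cdot\partial_\xi\Phi=\sum_l\frac{c_l(\psi_l,e)^2}{\mu_l-\tau},
 \qquad \sum_l|c_l|(\psi_l,e)^2<\infty.
\]
Here the $c_l$ do not depend on $e$ or $\tau$, and for the eigenvalues that
form $\Phi$ they are the components of $\mathbf c$.

Choose such an $l$ with $c_l\ne0$, and then $e$ with $(\psi_l,e)\ne0$. The sum
is a nonzero meromorphic function of $\tau$. There are $O(t^{1+b})$ eigenvalues
below $t$, so its product with their canonical product is an entire function of
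order at most $1+b$. But $\La\setminus\spec H$ has at least $ct^{1+\beta}$
points below $t$, and $b<\beta$. By Jensen's formula, the sum is nonzero at
infinitely many of these points.

We can therefore choose pairs $(e_i,\tau_i)$, with distinct $\tau_i$, such that
the vectors $\partial_{\xi_i}\Phi$ form a basis. At $\xi=0$ the new eigenvalues
equal the new frequencies. So the Jacobian matrix of the enlarged $\Phi$ with
respect to the $\xi_i$ and these frequencies is block triangular and
invertible. It remains invertible nearby.
\end{proof}

\section{The inverse spectral problem}\label{sec:inv}

We can now construct a regular operator with spectrum in a translate of $\La$,
and then close all its ports.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The first operator.} Take $R_0$ so large that the cells lie far outside
the given ball, and choose $V_1=V_*$ on that ball. All extra ports will also be
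placed outside it. Lemmata~\ref{lem:weg}, \ref{lem:split}, and~\ref{lem:ext}
provide an admissible operator. By Lemma~\ref{lem:vis}, with no port excluded,
we may assume that it has no invisible eigenvectors.

Only finitely many eigenvalues are multiple. A small deep perturbation of rank
one splits a simple eigenvalue off any one of them. It creates no invisible
eigenvectors and no new multiplicities, by continuity on bounded intervals and
by Lemma~\ref{lem:equiv} at high energies. After finitely many such steps the
spectrum is simple, and Lemma~\ref{lem:ctrl} yields a regular operator.

Apply Proposition~\ref{pro:stab} to the constant family, with
$\La_\nu=\La-\nu$. We obtain a regular operator with spectrum in $\La-\nu$ for
some $\nu$. Adding a constant to the final potential undoes this shift. So we
may assume that we have a regular operator $H^{(0)}$ with spectrum in $\La$.

\emph{The induction.} Enumerate $\La$ as $(\tau_k)$, and choose
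$f_k\in C_c^\infty(\bR^n)$ dense in $L^2$. We construct regular operators
$H^{(k)}$ with spectra in $\La$, together with increasing finite sets $L_k$.
Each $L_k$ consists of eigenvalues of $H^{(k)}$ whose eigenvectors have
$\vp\ne0$. We pass from $H^{(k-1)}$ to $H^{(k)}$ in three steps.

(1) We make $\tau_k$ an eigenvalue with $\vp\ne0$. If it is already an
eigenvalue, but with $\vp=0$, we first remove its eigenvector, which lies in
one block. If it is then not an eigenvalue, we use ($*$) to attach a site of
frequency near $\tau_k$ to a terminal site $e$ of a distant block with
$A_i>\tau_k$.

The new eigenvector has $\vp\ne0$. Otherwise $(g_i,(A_i-\tau_k)^{-1}e)=0$. But
a distant block is a forest, and $g_i$ has one nonzero entry in each tree. So
this number is, up to sign, a product of nonzero entries and a ratio of
principal minors of the positive matrix $A_i-\tau_k$, and it is not zero.

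(2) Let $j$ be a port nearest to the origin. Remove from its block the
orthogonal complement of the cyclic subspace of $g_j$. This removes only
eigenvectors with $\vp=0$. Apply Lemma~\ref{lem:vis}, opening ports in
$\{|x|>k\}$. Then apply Lemma~\ref{lem:ctrl} together with ($*$). The operator
is now regular off the port $j$ and has its spectrum in $\La$. The $j$th block
is still cyclic if the changes are small.

(3) Close the port $j$ by Proposition~\ref{pro:stab}.

In these steps we retain the eigenvalues in $L_{k-1}$, and also $\tau_k$ once
it has been created. By Lemma~\ref{lem:conv} their eigenvectors change as
little as we please. We keep $\vp\ne0$ for all of them. For those in $L_{k-1}$,
we require the change of the mass distribution in the bounded Lipschitz metric,
and the change of $\vp$ in $L^2$ outside the balls of the ports opened or
closed, to be at most $2^{-k}/(1+\#L_{k-1})$. Finally, we choose
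$L_k\supset L_{k-1}\cup\{\tau_k\}$ so large that the corresponding
eigenvectors satisfy
\begin{equation}\label{eq:complete}
 \sum_{\tau\in L_k}(f_i,\vp_\tau^{(k)})^2\ge\|f_i\|^2-1/k,\qquad i\le k.
\end{equation}
This is possible by Parseval's identity for $H^{(k)}$, applied to $(f_i,0)$.

\emph{The limit.} Every bounded set ever meets only finitely many port balls,
and each of these ports is eventually closed. Hence $V_1+\Delta w/w$ stabilizes
on bounded sets to a function $V\in C^\infty(\bR^n)$. On the given ball it has
not been changed. As $H^{(k)}\ge\inf\La$ for every $k$, the operator
$-\Delta+V$ is bounded below on $C_c^\infty(\bR^n)$. It is therefore
essentially selfadjoint, by the theorem of \textsc{Wienholtz}~\cite{Wi}.

For each $\tau\in\La$, the functions $\vp_\tau^{(k)}$ converge in
$L^2_{\rm loc}$ to a solution $\vp_\tau$ of $(-\Delta+V)\vp_\tau=\tau\vp_\tau$.
The mass distributions converge to a probability measure, and on every ball
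this measure is $\vp_\tau^2dx$. So $\|\vp_\tau\|=1$, and $\vp_\tau$ is an
eigenfunction of the closure. These eigenfunctions are orthogonal, since their
eigenvalues are distinct. For fixed $i$ and large $k$, no later port meets the
support of $f_i$. Thus \eqref{eq:complete} and our bounds on the changes give
$\sum_{\tau\in\La}(f_i,\vp_\tau)^2=\|f_i\|^2$. Hence the system
$(\vp_\tau)_{\tau\in\La}$ is complete, and the theorem is proved.
\end{proof}

\appendix
\section{Three known estimates}

(A1) \emph{Matrix Chernoff inequality.} Let $X_i$ be independent random
Hermitian matrices of order $d$ with $0\le X_i\le L$, and let $S=\sum X_i$.
Then, with probability at least $1-2de^{-t}$,
\[
 \tfrac12\bE S-Lt\le S\le2\bE S+Lt.
\]
This follows by Markov's inequality from the bounds
\[
 \bE\operatorname{tr}\exp\bigl((\pm S-(e^{\pm1}-1)\bE S)/L\bigr)\le d,
\]
which are consequences of Lieb's concavity theorem; see
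\textsc{Tropp}~\cite[Sects.~3 and~5]{Tr}.

(A2) \emph{Spectral clusters.} For $\mu\asymp\la$,
\[
 \|1_{[\mu,\mu+K]}(H_0)\|_{L^2\to L^\infty}^2\lap K^{n-1}.
\]
Indeed, the substitution $x=Ry$ turns $H_0/\la$ into $-h^2\Delta+|y|^{2P}$ with
$h=1/(KR)$. By \textsc{Koch, Tataru, and Zworski}~\cite[Cor.~1]{KTZ}, a
normalized $O(h)$-quasimode that is localized in phase space has supremum
$O(h^{(1-n)/2})$, with an extra factor $\log^{1/2}(1/h)$ if $n=2$. Our interval
consists of $O(R)$ such spectral windows.

(A3) \emph{Hadamard's parametrix.} In the variable $y$, the operator $H_0-\la$
is a smooth positive multiple of $-(1-|y|^{2P})^{-1}\Delta-(KR)^2$. The
Hadamard construction \cite[Sect.~17.4]{Ho} applies to this operator in a ball
$|y|\le\kappa$, where $\kappa\in(0,1)$ depends only on $n$ and $P$. For every
$M$ it gives an operator $G$ on $L^2(\Omega)$, $\Omega=B(0,\kappa R)$, such
that
\[
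 \|u-G(H_0-\la)u\|\le CK^{-M}\|u\|,\qquad u\in H^2_0(\Omega).
\]
We fix a large $M$.

The kernel of $G$ is bounded by that of the Newtonian potential, with a
logarithm if $n=2$, when $|x-x'|\le1/K$. Otherwise it is
$K^{(n-3)/2}|x-x'|^{(1-n)/2}e^{iK\mathsf d(x,x')}$ times a bounded amplitude of
symbol type, where $\mathsf d$ is the distance in the metric $(1-V_0/\la)dx^2$.
Near points with $V_0=o(\la)$, the kernel rescaled by $K$ converges to that of
$(-\Delta-1-i0)^{-1}$.

For balls $B$ and $B'$ of radii $t,t'\ge1/K$ one has
\[
 \|1_BG1_{B'}\|\le C\sqrt{tt'}/K.
\]
To see this, decompose the kernel according to the dyadic size and the
direction of $x-x'$. Between hyperplanes transversal to this direction, each
piece is a nondegenerate oscillatory integral operator. Its norm is $O(1/K)$,
by H\"ormander's theorem \cite[Thm.~2.1.1]{So}. Schur's test in the remaining
variable bounds the piece of size $s$ by
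$CK^{-1}(\min(s,t)\min(s,t'))^{1/2}$. Only the sizes $s\le C\max(t,t')$ and
boundedly many others occur, and summation gives the estimate.

\end{document}
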